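\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{propagation}{Propagation of singularities}
\newcommand{\R}{\mathbb R}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[A plane-wave proof of a Weyl remainder bound]{A plane-wave proof of the square-root lower bound for the Weyl remainder of smooth billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eswarathasan, Polterovich and Toth proved that the Weyl remainder of a smooth star-shaped planar domain with an admissible family of periodic billiard trajectories is at least of order $\sqrt\lambda$ on average. We give a short proof. The contribution of the family is computed with plane waves and stationary phase, without Fourier integral operators or Maslov indices. The Dirichlet and Neumann problems are treated together, and the domain need not be star-shaped.
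\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded domain with smooth boundary $Y$, and let $\lambda_j^2$ be its Dirichlet or Neumann eigenvalues. The Weyl remainder $R$ is defined by
\[
N(\lambda)=\#\{j:\lambda_j\le\lambda\}=\frac{|\Omega|}{4\pi}\lambda^2-\sigma\frac{|Y|}{4\pi}\lambda+R(\lambda),
\]
where $\sigma=1$ in the Dirichlet case and $\sigma=-1$ in the Neumann case.

A point $z=(q,\eta)\in Y\times(-1,1)$ stands for the inward unit vector at $q$ with tangential component $\eta$ and normal component $\gamma=\sqrt{1-\eta^2}$. Follow this vector until it first meets $Y$ again, at $q'$. If it arrives transversally, with tangential component $\eta'$, put $\beta(z)=(q',\eta')$. This is the billiard map. A \emph{ray} is a billiard trajectory in the generalized sense of Melrose and Sj\"ostrand \cite{MS}, \cite[\S24.3]{H}, so it may also touch or glide along $Y$.

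Let $k\ge2$, and let $\Lambda$ be a smooth circle of fixed points of $\beta^k$ whose $k$-bounce trajectories have length $T$. Let $\Gamma$ be the union of the circles $\beta^m(\Lambda)$ and of their images under the time reversal $(q,\eta)\mapsto(q,-\eta)$. We assume:
\begin{itemize}
\item[(H1)] $\ker(d\beta^k_z-I)=T_z\Lambda$ for every $z\in\Lambda$;
\item[(H2)] every closed ray of length $T$ is the trajectory of a point of $\Gamma$.
\end{itemize}
Throughout, $\chi\in C_c^\infty((1,2))$ is fixed, $X\to\infty$, and
\[
f(\lambda)=\chi(\lambda/X)\,e^{-iT\lambda}.
\]

\begin{theorem}\label{main}
Assume \textup{(H1)} and \textup{(H2)}. For either boundary condition there is a constant $c\ne0$ such that
\begin{equation}\label{trace}
\sum_jf(\lambda_j)=c\int\chi(\lambda/X)\,\lambda^{1/2}\,d\lambda+O(X^{1/2}).
\end{equation}
Consequently, for some $c'>0$ and all sufficiently large $X$,
\begin{equation}\label{bound}
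\frac1X\int_X^{2X}|R(\lambda)|\,d\lambda\ge c'\sqrt X.
\end{equation}
\end{theorem}

To deduce \eqref{bound} from \eqref{trace}, take $\chi\ge0$, $\chi\not\equiv0$. The polynomial part of $N$ contributes $O(X^{-\infty})$ to $\int f\,dN$, so $\sum f(\lambda_j)=-\int Rf'\,d\lambda+O(X^{-\infty})$. Since $f'$ is uniformly bounded and supported in $[X,2X]$, \eqref{bound} follows.

\subsection*{Previous results}
The bound \eqref{bound} is an analogue of the Hardy--Landau bound in the circle problem. Sarnak \cite{S} proved it for closed surfaces and predicted it for billiards. For billiards it is the main theorem of Eswarathasan, Polterovich and Toth \cite[\S1.2]{EPT}. They assume in addition that $\Omega$ is star-shaped, that $\beta(\Lambda)=\Lambda$, and that (H2) holds for all lengths near $T$. Their non-glancing condition is built into our definition of $\beta$. Theorem~\ref{main} therefore contains their theorem. The appendix shows that this is so even if their isolation condition is read as concerning transversal trajectories only.

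The proof in \cite{EPT} starts from Rellich's identity. It then uses Chazarain's parametrix \cite{C}, the clean composition calculus of semiclassical Fourier integral operators, the symbol and Maslov factor computations of Hezari and Zelditch \cite{HZ}, and the boundary estimates of Hassell and Tao \cite{HT}. As noted in \cite{EPT}, one can instead quote the Guillemin--Melrose trace formula \cite{GM}, whose proof also rests on the calculus of Fourier integral operators. Marvizi and Melrose \cite{MM} and Vig \cite{V} derived explicit trace formulas from Chazarain's parametrix, for nearly glancing orbits in strictly convex domains. Zelditch \cite{Z} treated nondegenerate orbits by a rigorous form of the Balian--Bloch series \cite{BB}.

\subsection*{What is new}
Formula \eqref{trace} is a trace formula of a known type. The contribution of this paper is its proof, which uses none of the results just listed except Rellich's identity.

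We send a wave from a boundary point along a trajectory, one chord at a time, as a superposition of plane waves. The reflection points are kept as integration variables, so caustics need no attention, and neither does normal incidence. The construction stops after $k+1$ chords, so there is no series to estimate. When the wave returns, its phase is the perimeter of an inscribed polygon. The symmetries of the perimeter then rule out cancellation.

The use of the perimeter as a phase goes back to \cite{BB}, and the use of the length or energy of broken geodesics on closed manifolds to Colin de Verdi\`ere \cite{CdV}. The kernel in Lemma~\ref{chord} is that of the Kirchhoff approximation, or of Bogomolny's transfer operator \cite{B}. The use of Rellich's identity follows \cite{EPT}.

\subsection*{Notation and quoted results}
Derivatives and integrals on $Y$ are taken with respect to arclength. Let $n$ be the inward unit normal, and put
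\[
Bu=u|_Y,\quad Cu=\partial_nu\quad(\sigma=1);\qquad\qquad Bu=-\partial_nu,\quad Cu=u|_Y\quad(\sigma=-1).
\]
Let $\varphi_j$ be a real orthonormal basis of eigenfunctions, so $B\varphi_j=0$, and put $\psi_j=C\varphi_j$.

We use the following textbook facts: the bounds $N(\lambda)=O(\lambda^2)$ and $\|\varphi_j\|_{H^m}=O((1+\lambda_j)^m)$, stationary phase with parameters \cite[\S7.7]{H}, and the basic rules for wave front sets \cite[\S\S8.2, 18.1]{H}. The only other input is the following theorem of Melrose and Sj\"ostrand \cite{MS}; see \cite[\S3.1]{HHHZ} for its formulation in terms of boundary kernels.

\begin{propagation}
Let $E(t,x,y)=\sum_j\lambda_j^{-1}\sin(t\lambda_j)\,\psi_j(x)\psi_j(y)$, a distribution on $\R\times Y\times Y$. Every point of $\operatorname{WF}(E)$ with $t>0$ has the form $(t,x,y;-\lambda,\lambda\eta,-\lambda\eta')$, where $\lambda\ne0$, $|\eta|,|\eta'|\le1$, and some ray of length $t$ runs from $(y,\eta')$ to $(x,\eta)$.
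\end{propagation}

This theorem only says where $E$ is smooth, and gives no information on the contribution of $\Gamma$. We use it once, to discard the rest of phase space. The same fact is needed for the same purpose in \cite[\S6.1]{EPT}.

\section{Moving the sum to the boundary}

Put $F(q)=-q\cdot n(q)$. If $(\Delta+\lambda^2)\varphi=0$, then
\[
\operatorname{div}\bigl(2(x\cdot\nabla\varphi)\nabla\varphi+(\lambda^2\varphi^2-|\nabla\varphi|^2)\,x\bigr)=2\lambda^2\varphi^2.
\]
Integration over $\Omega$ gives Rellich's identity
\begin{equation}\label{rellich}
\ip{A_{\lambda_j}\psi_j}{\psi_j}=\lambda_j^2,\qquad
A_\lambda\psi=\begin{cases}\frac12F\psi,&\sigma=1,\\[2pt] \frac12\bigl(\lambda^2F\psi+(F\psi')'\bigr),&\sigma=-1.\end{cases}
\end{equation}
In both cases $A_\lambda$ multiplies an oscillation of frequency $\lambda\eta$ by $\frac12F(\lambda\gamma)^{1-\sigma}$, to leading order.

Choose $\theta\in C_c^\infty(Y\times Y\times(-1,1))$, even in the last variable, equal to $1$ near the set $\{(q,q,\eta):(q,\eta)\in\Gamma\}$, and supported as close to that set as we please. Let $s(x,y)$ be the signed arclength from $y$ to a nearby point $x$. Let $\Theta_\lambda$ be the operator on $Y$ with kernel
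\[
\frac{|\lambda|}{2\pi}\int e^{i\lambda s(x,y)\eta}\,\theta(x,y,\eta)\,d\eta,
\]
and put $G_\lambda=\lambda^{-1}A_\lambda\Theta_\lambda$.

\begin{lemma}\label{local}
$\displaystyle\sum_jf(\lambda_j)=\sum_j\frac{f(\lambda_j)}{\lambda_j}\ip{G_{\lambda_j}\psi_j}{\psi_j}+O(X^{-\infty})$.
\end{lemma}

\begin{proof}
Cut $\Theta_\lambda$ off smoothly and evenly near $\lambda=0$, and regard $\lambda$ as the frequency dual to $t$. Then $H_\lambda=A_\lambda(I-\Theta_\lambda)$ is even in $\lambda$ and defines a pseudodifferential operator $H$ on $\R\times Y$. Its full symbol vanishes near the covectors $(t,x;-\lambda,\lambda\eta)$ with $(x,\eta)\in\Gamma$. Apply $H$ to $E$ in the variables $(t,x)$. This removes from $\operatorname{WF}(E)$ the points with $(x,\eta)\in\Gamma$, and adds none. (The off-diagonal part of the kernel of $H$ is smooth and Schwartz in time, so it turns the series for $E$ into a smooth function.)

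Now set $x=y$, which is allowed because $\lambda\ne0$ on the wave front set, and integrate over $Y$. The result is the tempered distribution
\[
K(t)=\sum_j\lambda_j^{-1}\sin(t\lambda_j)\ip{H_{\lambda_j}\psi_j}{\psi_j}.
\]
Its singularities in $t>0$ come from points of $\operatorname{WF}(HE)$ with $(x,\eta)=(y,\eta')$. By (H2) there is no such point at $t=T$, so $K$ is smooth near $T$.

Pair $K$ with $\int e^{it\lambda}\lambda^{-1}f(\lambda)\,d\lambda$. This is a fixed Schwartz function of $X(t-T)$ with all moments zero, so the pairing is $O(X^{-\infty})$. By Fourier inversion it equals $\pi i\sum f(\lambda_j)\lambda_j^{-2}\ip{H_{\lambda_j}\psi_j}{\psi_j}$. Now use \eqref{rellich}.
\end{proof}

\section{Plane waves along one chord}

By an \emph{oscillatory integral} we mean a function
\[
g(x,\lambda)=\int e^{i\lambda S(x,v)}\,b(x,v,\lambda)\,dv,\qquad\lambda\ge1.
\]
The phase $S$ is smooth and real. The amplitude $b$ is a classical symbol in $\lambda$, and vanishes for $(x,v)$ outside a fixed compact set, called the support. Only the values of $S$ on the support are considered. Everything may depend smoothly on further parameters in a compact set. We write $\equiv$ for equality up to a \emph{negligible} function, meaning one that is $O(\lambda^{-\infty})$ with all its derivatives. We write $\approx$ for equality of leading terms.

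A \emph{packet within $\delta$ of $z$} is an oscillatory integral on $Y$ such that $(x,\partial_xS)$ is within $\delta$ of $z$ on the support. For such a packet put $\gamma=\sqrt{1-(\partial_xS)^2}$. We denote by $g^\sharp$ any packet with the phase and support of $g$ and with amplitude $\approx i(\lambda\gamma)^\sigma b$.

\begin{lemma}\label{chord}
Given $z\in\Gamma$ and $\varepsilon>0$, there is $\delta>0$ with the following property. For every packet $g$ within $\delta$ of $z$, there are an oscillatory integral $w$ on $\Ob$ and a packet $g_+$ within $\varepsilon$ of $\beta(z)$ such that
\[
(\Delta+\lambda^2)w\equiv0,\qquad Bw\equiv g-g_+,\qquad Cw\equiv g^\sharp+g_+^\sharp.
\]
The packet $g_+$ has one more integration variable $q\in Y$, and its phase is $S(q,v)+|x-q|$. On its support, $(q,v)$ lies in the support of $g$. When $x$ is the endpoint of the chord issuing from $(q,\partial_qS)$, its amplitude is
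\begin{equation}\label{transfer}
b_+\approx-\sigma\,e^{-i\pi/4}\Bigl(\frac{\lambda}{2\pi|x-q|}\Bigr)^{1/2}\gamma_*\,b(q,v,\lambda).
\end{equation}
Here $\gamma_*$ is the value of $\gamma$ at the start of that chord if $\sigma=1$, and at its end if $\sigma=-1$.
\end{lemma}

\begin{proof}
Let the chord of $z$ run from $p$ to $p'$, in the direction $\omega_0$. Choose disjoint short open arcs $J\ni p$ and $J'\ni p'$ of $Y$. By transversality, no secant of either arc is nearly parallel to $\omega_0$, and the line $pp'$ leaves $\Ob$ at both ends of the chord. Choose $\zeta\in C_c^\infty(\R^2)$, equal to $1$ near the chord, whose support misses $Y\setminus(J\cup J')$ and all other points of $\Ob$ on that line. Let $\alpha$ be a smooth function on the unit circle, equal to $1$ near $\omega_0$. We take $\operatorname{supp}\alpha$ small, and then $\delta$ small.

We treat $v$ as a parameter and integrate over it at the end, so let $g=e^{i\lambda S}b$. Put
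\begin{equation}\label{plane}
w(x)=\zeta(x)\,\frac{\lambda}{2\pi}\int_Y\int_{|\omega|=1}e^{i\lambda(S(q)+(x-q)\cdot\omega)}\,\alpha(\omega)\,a(q,\lambda)\,d\omega\,dq,
\end{equation}
where the symbol $a$, with the same support as $b$, will be chosen below.

\emph{The equation.} The phase is stationary in $\omega$ only if $x$ lies on the line $q+\R\omega$. These lines miss $\Ob\cap\operatorname{supp}\nabla\zeta$, so all terms in which $\zeta$ is differentiated are negligible. Plane waves solve the Helmholtz equation, so $(\Delta+\lambda^2)w\equiv0$. Likewise, $B$ and $C$ act on \eqref{plane} by inserting the factors
\[
m_B=\begin{cases}1,&\sigma=1,\\-i\lambda\,n(x)\cdot\omega,&\sigma=-1,\end{cases}
\qquad\qquad m_C=i\bigl(\lambda\,n(x)\cdot\omega\bigr)^\sigma m_B.
\]

\emph{The first arc.} Let $x\in J$, and apply stationary phase in $(q,\omega)$. No secant of $J$ is parallel to $\omega$, so a critical point has $q=x$. The $q$-derivative then shows that $\omega$ is the inward unit vector with tangential component $S'(x)$. At this point $\alpha=\zeta=1$ and $n\cdot\omega=\gamma$. The Hessian is $\left(\begin{smallmatrix}*&\pm\gamma\\\pm\gamma&0\end{smallmatrix}\right)$, with determinant $-\gamma^2$ and signature $0$. Hence
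\[
Bw\equiv e^{i\lambda S}\bigl(\gamma^{-1}m_B\,a+\cdots\bigr),
\]
where the omitted terms are differential operators applied to $a$, times lower powers of $\lambda$. Since $m_B\ne0$, we can determine the coefficients of $a$ one after another so that the bracket has the same expansion as $b$. This does not enlarge the support, and Borel's lemma provides $a$. Then $Bw\equiv g$ and $Cw\equiv g^\sharp$ on $J$. The leading term is $a\approx\gamma b$ if $\sigma=1$, and $a\approx ib/\lambda$ if $\sigma=-1$.

\emph{The second arc.} Let $x\in J'$, and apply stationary phase in $\omega$ alone. The only possible critical point is $\omega=(x-q)/|x-q|$, and the second derivative there is $-|x-q|$. Hence $Bw\equiv-g_+$ on $J'$, where $g_+$ has the stated phase and
\[
b_+\approx-e^{-i\pi/4}\Bigl(\frac{\lambda}{2\pi|x-q|}\Bigr)^{1/2}\zeta\,\alpha\,m_B\,a.
\]
On the support, $(q,\omega)$ is close to $(p,\omega_0)$, so $g_+$ is within $\varepsilon$ of $\beta(z)$. Here $\omega$ points outward, so $n(x)\cdot\omega=-\gamma$, where $\gamma$ now belongs to $g_+$. This gives $Cw\equiv g_+^\sharp$ on $J'$. It also gives \eqref{transfer}, because $\zeta=\alpha=1$ at the points in question.
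\end{proof}

\section{From approximate solutions to eigenfunctions}

Write $\widehat g(t)=\int\chi(\lambda/X)e^{-it\lambda}g(\lambda)\,d\lambda$, so that $\widehat g(T)=\int fg\,d\lambda$. If $g$ is an oscillatory integral, each integration by parts in $\lambda$ gains a factor $(X|t-S|)^{-1}$. Hence, with all derivatives,
\begin{equation}\label{time}
\widehat g(t)=O\bigl((X+|t|)^{-\infty}\bigr)\quad\text{for $t$ bounded away from the values of the phase.}
\end{equation}

\begin{lemma}\label{duhamel}
Let $W$ be a finite sum of oscillatory integrals on $\Ob$ with $(\Delta+\lambda^2)W\equiv0$ and $BW\equiv g-h$. Suppose that the phase of the packet $g$ is $<T$ and the phase of the packet $h$ is $>T$. Then, uniformly on $Y$ and in the parameters,
\[
\int f(\lambda)\,CW\,d\lambda=\pi i\sum_j\frac{f(\lambda_j)}{\lambda_j}\ip{g(\cdot,\lambda_j)}{\psi_j}\,\psi_j+O(X^{-\infty}).
\]
\end{lemma}

\begin{proof}
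Choose $t_0$ below the values of all the phases. Choose $\rho\in C_c^\infty((t_0,T))$ equal to $1$ near the values of the phase of $g$. Consider $u=\widehat W$ on $[t_0,T]\times\Ob$. By the hypotheses and \eqref{time}, the functions $\Box u=(\partial_t^2-\Delta)u$ and $Bu-\rho\widehat g$, and the Cauchy data of $u$ at $t_0$, are $O(X^{-\infty})$ in $C^\infty$. After changing $u$ by $O(X^{-\infty})$ in $C^\infty$, we may assume that $Bu=\rho\widehat g$ exactly.

By Green's formula, the coefficients $u_j=\ip{u}{\varphi_j}$ satisfy
\[
u_j''+\lambda_j^2u_j=\rho\ip{\widehat g}{\psi_j}+\ip{\Box u}{\varphi_j}.
\]
Solve this equation. By Parseval's identity, $\Box u$ and the Cauchy data contribute $O(X^{-\infty})$ in $\ell^2$. Up to this error,
\[
u_j(T)=\int_\R\frac{\sin((T-t)\lambda_j)}{\lambda_j}\,\rho(t)\ip{\widehat g(t)}{\psi_j}\,dt.
\]
By \eqref{time}, $(1-\rho)\widehat g$ is $O(X^{-\infty})$ in the Schwartz class. Dropping $\rho$ therefore costs $O((X+\lambda_j)^{-\infty})$, and Fourier inversion evaluates the remaining integral. We obtain
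\[
\widehat W(T)=\pi i\sum_j\frac{f(\lambda_j)}{\lambda_j}\ip{g(\cdot,\lambda_j)}{\psi_j}\,\varphi_j+O(X^{-\infty})\quad\text{in }L^2(\Omega).
\]
Both $\widehat W(T)$ and the sum are bounded in $H^6(\Omega)$ by a power of $X$. By interpolation, the error is $O(X^{-\infty})$ in $H^3(\Omega)\subset C^1(\Ob)$. Now apply $C$.
\end{proof}

\section{The perimeter, and the proof of the theorem}

For $\mathbf q=(q_0,\dots,q_{k-1})\in Y^k$, with indices modulo $k$, put
\[
r_m=|q_{m+1}-q_m|,\qquad L(\mathbf q)=r_0+\dots+r_{k-1}.
\]
Let $\Sigma\subset Y^k$ be the set of vertex lists of the trajectories starting in $\Gamma$. On $\Sigma$ we write $\eta_m$ and $\gamma_m$ for the values of $\eta$ and $\gamma$ at $q_m$. The following facts are classical.

\begin{lemma}\label{perimeter}
The set $\Sigma$ is a finite disjoint union of circles on which $L=T$ and $dL=0$. The Hessian of $L$ normal to $\Sigma$ is nondegenerate, and has the same signature $\nu$ at all points. Moreover, $\sum_mF(q_m)\gamma_m=T/2$ on $\Sigma$.
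\end{lemma}

\begin{proof}
For $\mathbf q$ near $\Sigma$, let $z_m(\mathbf q)=(q_m,-\partial r_m/\partial q_m)$. This is the unit vector at $q_m$ pointing to $q_{m+1}$. Then
\begin{equation}\label{generating}
\beta(z_{m-1})-z_m=(0,\partial L/\partial q_m),
\end{equation}
so $dL=0$ on $\Sigma$. The map taking a point of $\Lambda$ to its vertex list has the smooth left inverse $z_0$, so its image $\Sigma_0$ is an embedded circle.

Let $V$ lie in the kernel of the Hessian at a point of $\Sigma_0$. Differentiating \eqref{generating} gives $dz_m(V)=d\beta\,dz_{m-1}(V)$ for all $m$. Thus $dz_0(V)$ is fixed by $d\beta^k$. It also determines $V$, since $V_m$ is the first component of $dz_m(V)$. By (H1) the kernel has dimension at most one, so it is the tangent line of $\Sigma_0$. It follows that the signature is constant on $\Sigma_0$, and that $L$ has no other critical points near $\Sigma_0$.

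The set $\Sigma$ is the union of the images of $\Sigma_0$ under cyclic shifts and reversal of the indices. These maps preserve $L$. Hence all the images have the same signature, and any two are equal or disjoint.

Finally, put $\omega_m=(q_{m+1}-q_m)/r_m$. The law of reflection says that $\omega_m-\omega_{m-1}=2\gamma_mn(q_m)$. Therefore
\[
T=\sum_m\omega_m\cdot(q_{m+1}-q_m)=\sum_mq_m\cdot(\omega_{m-1}-\omega_m)=2\sum_mF(q_m)\gamma_m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We evaluate the sum on the right of Lemma~\ref{local}, which is linear in $\theta$. Since $\Gamma$ is compact, a partition of unity splits $\theta$ into finitely many pieces, each supported as close as we need to a point $(p,p,\eta_*)$ with $z=(p,\eta_*)\in\Gamma$. In Steps 1 and 2, $\theta$ denotes one such piece.

\emph{Step 1: follow the trajectory.} Regard $y$ as a parameter. The kernel $g_0(x)=G_\lambda(x,y)$ is a packet close to $z$, with phase $s(x,y)\eta$ and amplitude
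\begin{equation}\label{start}
b_0\approx\frac{\lambda}{2\pi}\cdot\frac{F(x)(\lambda\gamma)^{1-\sigma}}{2\lambda}\,\theta(x,y,\eta).
\end{equation}
Apply Lemma~\ref{chord} $k+1$ times, choosing the $\delta$'s from the last chord backwards. We get waves $w_0,\dots,w_k$ and packets $g_{m+1}=(g_m)_+$. For $m\ge1$ the phase of $g_m$ is
\[
s(q_0,y)\eta+|q_1-q_0|+\dots+|x-q_{m-1}|.
\]
It is as close as we like to the length of the first $m$ chords of the trajectory of $z$. So the phase of $g_m$ is $<T$ for $0\le m<k$, and $>T$ for $m=k+1$.

The sum $W=w_0+\dots+w_k$ satisfies
\[
BW\equiv g_0-g_{k+1},\qquad CW\equiv g_0^\sharp+2g_1^\sharp+\dots+2g_k^\sharp+g_{k+1}^\sharp.
\]
By \eqref{time}, only $2g_k^\sharp$ contributes to $\int f\,CW\,d\lambda$. Apply Lemma~\ref{duhamel}, set $x=y$, and integrate over $y$. This gives
\begin{equation}\label{density}
\sum_j\frac{f(\lambda_j)}{\lambda_j}\ip{G_{\lambda_j}\psi_j}{\psi_j}=\int f(\lambda)D(\lambda)\,d\lambda+O(X^{-\infty}),\qquad
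D(\lambda)=\frac{2}{\pi i}\int_Yg_k^\sharp\big|_{x=y}\,dy.
\end{equation}

\emph{Step 2: close the polygon.} The function $D$ is an integral over $(y,\eta,\mathbf q)$. Apply stationary phase in $(y,\eta)$. The critical point is $y=q_0$, $\eta=\partial r_{k-1}/\partial q_0$, and the critical value is $L(\mathbf q)$. The Hessian has determinant $-1$ and signature $0$, so it contributes the factor $2\pi/\lambda$. Thus
\begin{equation}\label{polygon}
D(\lambda)\equiv\int_{Y^k}e^{i\lambda L(\mathbf q)}M(\mathbf q,\lambda)\,d\mathbf q,
\end{equation}
where the symbol $M$ has order $k/2$ and is supported close to $\Sigma$.

If $\mathbf q\in\Sigma$, the critical point has $\eta=\eta_0$, so \eqref{transfer} applies to each chord. Multiply \eqref{start} by the $k$ factors from \eqref{transfer}, by the factor $i(\lambda\gamma_0)^\sigma$ from $\sharp$, and by $(2/\pi i)(2\pi/\lambda)$. On $\Sigma$ this gives
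\begin{equation}\label{amplitude}
M\approx\frac{(-\sigma e^{-i\pi/4})^k}{\pi}\Bigl(\frac{\lambda}{2\pi}\Bigr)^{k/2}\theta(q_0,q_0,\eta_0)\,F(q_0)\gamma_0\,P,
\qquad P=\prod_{m=0}^{k-1}\frac{\gamma_m}{\sqrt{r_m}}>0.
\end{equation}

\emph{Step 3: stationary phase for the perimeter.} Add up the pieces of $\theta$. Then \eqref{density}--\eqref{amplitude} hold for the original $\theta$, which equals $1$ in \eqref{amplitude}. By Lemma~\ref{perimeter}, $L$ has no other critical points near $\Sigma$, and stationary phase in the $k-1$ normal directions gives
\[
D(\lambda)=c\,\lambda^{1/2}e^{iT\lambda}+O(\lambda^{-1/2}),\qquad
c=\frac{(-\sigma)^ke^{i\pi(\nu-k)/4}}{\pi\sqrt{2\pi}}\int_\Sigma F(q_0)\gamma_0\,P\,d\mu.
\]
Here $d\mu$ is arclength on $\Sigma$ times $|\det L''_\perp|^{-1/2}$, where $L''_\perp$ is the normal Hessian. Together with \eqref{density} and Lemma~\ref{local}, this proves \eqref{trace}.

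The positive measure $P\,d\mu$ is invariant under cyclic shifts. So we may replace $F(q_0)\gamma_0$ by its cyclic average, which is $T/2k$ by Lemma~\ref{perimeter}. Hence
\[
c=\frac{(-\sigma)^ke^{i\pi(\nu-k)/4}\,T}{k\,(2\pi)^{3/2}}\int_\Sigma P\,d\mu\ne0.\qedhere
\]
\end{proof}

\appendix
\section{The two readings of the isolation condition}

The isolation condition of \cite{EPT} excludes other ``periodic billiard trajectories'' of length near $T$. If this phrase covers all rays, as is usual for the wave trace, then (H2) is immediate. We show that, in the setting of \cite{EPT}, (H2) also follows if the phrase covers only transversal trajectories. This appendix is not used in the proof of Theorem~\ref{main}. The argument is a variant of Birkhoff's graph theorem and of Mather's theorem on glancing billiards \cite{Ma}.

\begin{proposition}\label{convex}
Let $\Omega$ be simply connected, for instance star-shaped. Let $\Lambda$ be a smooth circle of fixed points of $\beta^k$ with $\beta(\Lambda)=\Lambda$. Then $Y$ has positive curvature.
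\end{proposition}

\begin{proof}
Write $Y=\R/\ell\mathbb Z$, positively oriented. Lift $\beta$ so that the successive impacts of $(s_0,\eta)$ satisfy $s_m<s_{m+1}<s_m+\ell$. A chord separates $\Omega$, and two chords from one point do not meet again. Hence
\begin{equation}\label{twist}
\text{for fixed $s_0$, the impact $s_1$ strictly decreases and $s_{-1}$ strictly increases with $\eta$.}
\end{equation}

Suppose that $\Lambda$ lifts to a closed curve. The lifted map takes this curve to its translate by $a\ell$, for some integer $a$. Then $s_k-s_0=ka\ell$, so $0<a<1$, which is absurd. Thus $\Lambda$ winds once around the annulus, and lifts to a curve parametrized by $u\in\R$, with $s_m(u+1)=s_m(u)+\ell$.

For $u<u'$, the sequence $d_m=s_m(u')-s_m(u)$ is $k$-periodic. By \eqref{twist}, $d_m=0$ forces $d_{m-1}d_{m+1}<0$. So the set where all $d_m>0$ is open and closed in the half-plane $u<u'$. It contains the line $u'=u+1$, so it is the whole half-plane. Therefore $\dot s_m=ds_m/du\ge0$.

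Let $\phi_m$ be the direction angle of the $m$th chord. Differentiating $q_{m+1}-q_m$ gives $r_m\dot\phi_m=\gamma_m\dot s_m+\gamma_{m+1}\dot s_{m+1}$. This is positive: the pair $(s_m,s_{m+1})$ determines the point of $\Lambda$ smoothly, so $\dot s_m$ and $\dot s_{m+1}$ cannot both vanish. The law of reflection gives $\dot\phi_{-1}+\dot\phi_0=2\kappa(s_0)\dot s_0$, where $\kappa$ is the curvature. Hence $\kappa>0$ everywhere.
\end{proof}

When the curvature is positive, the only closed rays that are not transversal run $m$ times along $Y$. Their length $m|Y|$ is a limit of lengths of transversal periodic trajectories with winding number $m$ and minimal period tending to infinity, namely Birkhoff's maximal polygons \cite[Chapter~6]{Ta}. Those of period greater than $k$ do not belong to $\Gamma$. So isolation among transversal trajectories already forces $T\ne m|Y|$, and (H2) holds.

\end{document}
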